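# Power-law bound on zero-temperature crystalline order in quasi-one dimensional H₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that molecular hydrogen, on a line or inside a smooth nanotube of any radius, has no solid phase at zero temperature, and we bound the rate at which crystalline order is lost. At every linear density, the static structure factor of $N$ molecules obeys $S(k)\le CN^{1-\eta}$ with an explicit $\eta>0$. In a pure phase, $\eta$ can be any number below both 1 and the Luttinger exponent evaluated with the high-frequency sound velocity. The proof covers the full Silvera–Goldman interaction and needs no small parameter, convexity or assumption on the excitation spectrum. A solvable model in the same class shows that the constant in the exponent cannot be improved.

---

Carbon nanotubes bind light gases strongly, a property that has made them candidates for hydrogen storage [1]. Their channels are also so long and narrow that a cold adsorbate behaves as a nearly one-dimensional (1D) quantum system [2]. Hydrogen is of particular interest in this setting. It freezes in two and three dimensions, and one would like to know whether a channel keeps it fluid down to zero temperature.

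Gordillo, Boronat and Casulleras [3] addressed this question by diffusion Monte Carlo. They found a self-bound liquid and reported a nearly continuous transition to a solid, at linear densities $\lambda=0.309$ Å⁻¹ on a line and $0.315$ Å⁻¹ in a (5,5) tube. Later simulations [4–7] were interpreted instead with Luttinger theory [8]. That theory postulates a single phonon branch of velocity $c$ and predicts peaks $S(2\pi l\lambda)\sim N^{1-2l^2K}$, with $K=\pi\hbar\lambda/mc$. Such power laws have been proved for weakly interacting fermions [9] and in solvable models [10], neither of which describes H₂. For general interactions, Pitaevskii and Stringari [11] excluded 1D long-range order by combining the uncertainty principle with sum rules (see also Ref. [12]). Their argument gives no decay exponent.

In this work we prove a power-law bound for the microscopic model of Ref. [3], at all densities and tube radii, with a constant that is optimal in the class of interactions considered. To our knowledge, no such bound was known for a realistic intermolecular potential. The treatment is entirely analytical.

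We consider $N$ bosons or fermions with Hamiltonian

$$H=\sum_i\Big[-\frac{\hbar^2}{2m}\nabla_i^2+U(\mathbf y_i)\Big]+\sum_{i<j}V(r_{ij}).\tag{1}$$

The axial coordinate $z$ has period $L$, and all pair sums include periodic images. The transverse coordinate $\mathbf y$ ranges over a bounded open cross section, and is absent in strict 1D. The wall potential $U$ is locally bounded and, after adding a constant, nonnegative. This includes the axially averaged nanotube of Ref. [3]. The particles may pass one another or form several shells.

Let $\bar V=\max(V,0)+(1+r)^{-2}$, in a fixed system of units. We assume that $V$ is $C^1$ for $r>0$, that it is $C^3$ except possibly at one radius $r_c$, and that

$$|V|\le Cr^{-2}\ \ (r\ge1),\qquad r^n|V^{(n)}|\le C\bar V\ \ (0\le n\le3),\qquad \sum_{i<j}V\ge\kappa\sum_{i<j}\bar V-CN\tag{2}$$

for some $\kappa>0$. The last condition is a form of superstability [13].

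The Lennard-Jones potential satisfies (2), and so does the Silvera–Goldman potential [14]. The latter is bounded, and its second derivative jumps at the radius where the damping begins. In atomic units it lies above $5e^{-2r}-5(r^2+16)^{-2}$. This function has the strictly positive three-dimensional Fourier transform $80\pi(4+q^2)^{-2}-\frac54\pi^2e^{-4q}$, which implies superstability [13].

Let $E(N,L)$ be the ground-state energy and $e(\lambda)$ the limiting energy per particle. We show below that $e$ is differentiable. The pressure and chemical potential are $p=\lambda^2e'(\lambda)$ and $\mu=e+p/\lambda$. The second derivative of $H$ under a uniform stretch $z\to(1+\epsilon)z$ is

$$\mathcal B=-\frac{3\hbar^2}{m}\sum_i\partial_i^2+\sum_{i<j}z_{ij}^2\,\partial_z^2V(r_{ij}),\tag{3}$$

where $\partial_i=\partial/\partial z_i$. To allow for phase coexistence, define

$$\mathcal P(\mu',\xi)=\limsup_{L\to\infty}L^{-1}\sup\langle\mu'N+\xi\mathcal B-H\rangle,$$

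the supremum being over all particle numbers and normalized states. This function is convex. By (2) it is finite near $(\mu,0)$, and $\mathcal P(\mu,0)=p$. We denote its right derivatives in $\mu'$ and $\xi$ at that point by $\lambda_+$ and $B_+$.

Write $\rho_k=\sum_je^{ikz_j}$ for $k\in2\pi\mathbb Z/L$, and let $\mathcal E(\phi)=\langle\phi,[H-E(N,L)]\phi\rangle$ be the total excitation energy. Our result is the following.

*Let $N,L\to\infty$ with $N/L\to\lambda>0$. Fix $k_0>0$ and*

$$0<\eta<\min(1,\eta_*),\qquad \eta_*=\frac{\hbar k_0^2}{2\pi\sqrt{m\lambda_+B_+}}.\tag{4}$$

*There is a constant $C$ such that, for all large systems, all $|k|\ge k_0$ and all normalized states $\phi$,*

$$N^{-2}\|\rho_k\phi\|^2\le C\,[N^{-1}+\mathcal E(\phi)]^{\eta}.\tag{5}$$

*In particular, every ground state has $S(k)=\|\rho_k\phi\|^2/N\le CN^{1-\eta}$.*

We call the phase pure when $\mathcal P$ is differentiable at $(\mu,0)$. Using the ground state as a trial state in $\mathcal P$ then gives $\lambda_+=\lambda$ and $B_+=\lim\langle\mathcal B\rangle/L\equiv m\lambda c_\infty^2$. Here $c_\infty$ is the high-frequency sound velocity that appears in the third-moment sum rule [15]. At the $l$th Bragg wave number, (4) becomes

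$$\eta_*=2l^2K_\infty,\qquad K_\infty=\frac{\pi\hbar\lambda}{mc_\infty}.\tag{6}$$

The proof has three parts. We first show that low-energy states are locally in equilibrium. We then use Galilean invariance to bound the tails of their current distribution. Finally, we convert those tails into decay of density waves and iterate over length scales. The logarithmic deformation that we use comes from McBryan and Spencer [16], and the differential inequality for the tails is modelled on Herbst's argument [17]. Complex translations as in Ref. [16] are not available, because $V$ is not analytic.

We set $\hbar=m=1$ in the proof. A cell $Q$ is an axial interval of unit length. For any interval $I$, introduce the positive form

$$\mathcal T_I(\phi)=\sum_i\int_{z_i\in I}\Big[|\partial_i\phi|^2+\Big(1+\sum_{j\ne i}\bar V(r_{ij})\Big)|\phi|^2\Big].$$

Because the cross section is bounded, the occupation of a cell satisfies $n_Q^2\le C\mathcal T_Q$. The $\bar V$-interaction of two cells a distance $d$ apart is at most $C(1+d)^{-2}(\mathcal T_Q+\mathcal T_{Q'})$. If $\langle\mathcal T_Q\rangle\le X$ for all cells, the interaction of an interval of length $\ell\ge1$ with everything outside it is therefore at most

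$$CX\sum_{d\ge1}\min(d,\ell)\,d^{-2}\le CX\ln(2+\ell).\tag{7}$$

By the bound on $V'$, the same expression bounds the change of energy when an empty unit gap is widened by $\ell$.

At bounded density, localized trial states give $E(N,L)\le CN$. By (2), a ground state averaged over translations then has $\langle\mathcal T_Q\rangle\le C$. Cut its ring open with the one-particle isometry $f\mapsto\chi f$, where $\chi$ is smooth, supported in $[0,L+1]$, and $\sum_l\chi(z+lL)^2=1$. Closing the ring again across an empty unit gap costs $O(1)$, since only the overlap cell and the pairs across the cut are affected. Joining two such segments and using (7), we get, for $1\le L_2\le L_1$ and bounded densities,

$$E(N_1+N_2,L_1+L_2+4)\le E(N_1,L_1)+E(N_2,L_2)+C\ln(2+L_2).\tag{8}$$

The standard subadditivity argument [13] now shows that $E/L$ converges to the convex function $\lambda e(\lambda)$, uniformly at bounded density.

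Stretching a ground state shows that $E(N,Nv)/N-Cv^2$ is locally concave in $v$, with $C$ independent of $N$. The limit $e(1/v)$ is also convex. It is therefore $C^1$, and the finite-size slopes converge locally uniformly to its slope $-p$.

We claim that for each $\epsilon>0$, all large $L$, $0\le n\le N$ and $0\le\ell\le L/2$,

$$E(N-n,L-\ell)\ge E(N,L)-\mu n+p\ell-\epsilon(n+\ell)-C_\epsilon.\tag{9}$$

Suppose first that $n+\ell\le\delta L$ with $\delta$ small. Use (8) to attach a ring of $n$ particles and length $n/\lambda+1$, whose energy is at most $ne+o(n)+C$. The result has $N$ particles and length $L'=L-\ell+n/\lambda+5$. Convergence of the slopes gives $E(N,L')\ge E(N,L)-p(L'-L)-\epsilon|L'-L|$, and (9) follows after renaming $\epsilon$. If $n+\ell>\delta L$, it follows from the thermodynamic limit and the tangent inequality $\lambda'e(\lambda')\ge\mu\lambda'-p$.

Next we introduce the norms $\|\phi\|_R^2=\|\phi\|^2+R\,\mathcal E(\phi)$, for $R\ge1$, and prove that

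$$\mathcal T_Q(\phi)\le C\|\phi\|_1^2\quad\text{for every cell and every state.}\tag{10}$$

Given an interval $I$, choose a smooth partition $\chi_{\rm in}^2+\chi_{\rm out}^2=1$ with $\chi_{\rm in}$ supported in $I$ and equal to 1 except in the two end cells. Fock-space localization [18] assigns to a normalized $\phi$ two mixed states, "in" and "out". Their reduced density matrices are those of $\phi$ multiplied by the corresponding $\chi$ in every variable. The difference $\langle H\rangle-\langle H\rangle_{\rm in}-\langle H\rangle_{\rm out}$ consists of the kinetic localization error in the end cells and the interaction across the cut.

Fix a large $\ell_0$, and let $X$ be the maximum of $\mathcal T_{I_0}(\phi)$ over intervals of length $\ell_0$. Center a maximizing interval at the origin, take $I=[-x,x]$, and average over $x\in[\ell_0,2\ell_0]$. Two cells a distance $d$ apart are separated by the cut with probability at most $C\min[1,(1+d)/\ell_0]$. For some $x$, the difference above is thus at most $CX\ell_0^{-1}\ln\ell_0$ in modulus.

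By (9), $\langle H\rangle_{\rm out}\ge E(N,L)-C_0\langle N\rangle_{\rm in}-C$. By (2) and $n_Q^2\le C\mathcal T_Q$, there is a $\kappa'>0$ independent of $\ell_0$ with

$$\langle H-C_0N\rangle_{\rm in}\ge\kappa'\langle\mathcal T_I\rangle_{\rm in}-C\ell_0\ge\kappa'X(1-C/\ell_0)-C\ell_0.$$

Adding these bounds gives $\mathcal E(\phi)\ge\frac12\kappa'X-C\ell_0$ when $\ell_0$ is large, which proves (10).

Repeat the localization with a long interval, $|I|=\ell\le L/2$. Shrink the hole in the out state to unit length, and place the in state on a ring of length $\ell+1$. By (7) and (10), all the errors are at most $C\ln\ell\,\|\phi\|_1^2$. Equation (9) then gives $\langle H-\mu N\rangle_{\rm in}\le-p\ell+o(\ell)\|\phi\|_1^2$. Hence, by the definition of $\mathcal P$,

$$\langle\xi\mathcal B+(\mu'-\mu)N\rangle_{\rm in}\le[\mathcal P(\mu',\xi)-p]\,\ell+o(\ell)\|\phi\|_1^2.\tag{11}$$

To express this locally we need some notation. A profile is a smooth real function $a$ of compact support. We write $a_R(z)=a((z-z_0)/R)$, with the support contained in an interval $I$ of length $O(R)$ that covers at most half the ring. A form is $O(x)$ if its matrix elements are bounded by $Cx\|\phi\|_R\|\phi'\|_R$. It is $o(x)$ if $C$ can be replaced by a quantity that vanishes as $R\to\infty$. These estimates will be uniform in $L$, in $z_0$, and over profiles with common support and common bounds on their derivatives.

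Put $\mathcal N[u]=\sum_iu(z_i)$ and

$$\mathcal B[u]=-3\sum_i\partial_iu(z_i)\partial_i+\tfrac12\sum_{i\ne j}u(z_i)\,z_{ij}^2\partial_z^2V(r_{ij}).$$

Take $\xi$ or $\mu'-\mu$ small and positive in (11). Approximate a profile $u\ge0$ by step functions, controlling the remainder with (10). This gives the form inequalities

$$\mathcal N[u_R]\le\lambda_+R\int u+o(R),\qquad \mathcal B[u_R]\le B_+R\int u+o(R).\tag{12}$$

The jump of $V''$ requires one more estimate. Let $\mathcal C_Q$ count the pairs with $z_i\in Q$ and $|r_{ij}-r_c|\le C/R$. Let $\nu=\mathcal N[\chi]$, where the smooth bump $\chi\ge0$ equals 1 within a distance $r_c+1$ of $Q$. Then $\mathcal C_Q\le\nu^2$.

Split $\phi$ into $\phi_>=\phi\sin\theta(\nu/\nu_0)$ and $\phi\cos\theta(\nu/\nu_0)$, where $\theta$ rises smoothly from 0 to $\pi/2$ on $[1,2]$. By (10), both $\|\phi_>\|^2$ and the kinetic localization error are at most $C\nu_0^{-2}\|\phi\|_1^2$. Since $\mathcal E\ge0$ on each piece, applying (10) to $\phi_>$ shows that configurations with $\nu>2\nu_0$ contribute $O(\nu_0^{-2}+R^{-1})$ to $\mathcal C_Q$.

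When $\nu\le2\nu_0$, each of at most $2\nu_0$ partners restricts $z_i$ to a set of length $CR^{-1/2}$. The 1D Sobolev inequality in $z_i$ bounds this contribution by $C\nu_0R^{-1/2}\mathcal T_Q$. Choosing $\nu_0=R^{1/6}$ yields

$$\mathcal C_Q=O(R^{-1/3}).\tag{13}$$

In the second part of the proof we study the smeared current

$$J[a_R]=\frac1{2i}\sum_j[a_R(z_j)\partial_j+\partial_ja_R(z_j)].$$

The unitary group $W_s=e^{isJ[a_R]}$ implements the flow $\Phi_s$ of the vector field $a_R$, so that $W_sf(z_j)W_{-s}=f(\Phi_s(z_j))$. By (2) it preserves the form domain of $H$. With $D_j=\Phi_{-s}'(z_j)$, a change of variables gives

$$\mathcal E(W_s\phi)=\frac12\sum_j\int D_j^{-2}\Big|\partial_j\phi-\frac{\partial_jD_j}{2D_j}\phi\Big|^2+\sum_{i<j}\big\langle V\big(\Phi_{-s}(z_i)-\Phi_{-s}(z_j),\mathbf y_{ij}\big)\big\rangle+\text{const}.$$

Let $\mathcal E'[a_R]$ and $\mathcal E''$ be the forms obtained by differentiating once and twice at $s=0$. The first is linear in the vector field. Using $\Phi_{-s}(z)=z-sa_R+\frac12s^2a_Ra_R'+\dots$, we find

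$$\mathcal E''=-3\sum_j\partial_ja_R'(z_j)^2\partial_j+\sum_{i<j}[a_R(z_i)-a_R(z_j)]^2\partial_z^2V-\mathcal E'[a_Ra_R']+O(R^{-2}).\tag{14}$$

The remainder collects kinetic terms bounded by $CR^{-3}\mathcal T_I$. Every term of (14) is bounded by $CR^{-2}\mathcal T_I$, so (10) gives $|\mathcal E''(\phi)|\le CR^{-1}\|\phi\|_1^2$.

For normalized $\phi$, the even function $Y(s)=2+\mathcal E(W_s\phi)+\mathcal E(W_{-s}\phi)$ thus obeys $Y''\le CY/R$. It follows that $Y(s)\le Y(0)\cosh(s\sqrt{C/R})$, and hence

$$\|W_s\phi\|_R\le C(1+|s|)\,e^{C|s|/\sqrt R}\|\phi\|_R.\tag{15}$$

Taylor's formula and $\mathcal E(W_{\pm1}\phi)\ge0$ now give $\mathcal E'[a_R]=O(1/R)$ for every profile. Since $a_Ra_R'=R^{-1}(aa')_R$, the third term of (14) is $O(R^{-2})$. In the second term, replacing the difference of $a_R$ by its linear approximation costs at most $CR^{-2}\bar V\min(1,|z_{ij}|/R)$ per pair, or $O(R^{-2}\ln R)$ in total. Therefore, for bounded $s$,

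$$\mathcal E''=R^{-2}\mathcal B[(a'^2)_R]+o(1/R),\qquad W_{-s}\mathcal E''W_s=\mathcal E''+o(1/R).\tag{16}$$

The second statement follows from the first, because the flow changes weights by $O(1/R)$ and distances by a relative amount $O(1/R)$. The bound on $V'''$ controls the pairs away from $r_c$, and (13) controls the others. Since $\mathcal E''\ge0$ in a ground state, (12) and (16) also show that $B_+\ge0$.

Galilean invariance enters through local boosts. If $\int v\,dz\in2\pi\mathbb Z$, we may multiply $\phi$ by $\exp[\pm i\sum_j\int^{z_j}v]$. The excitation energy remains nonnegative, so

$$|\langle\phi,J[v]\phi\rangle|\le\mathcal E(\phi)+\tfrac12\langle\phi,\mathcal N[v^2]\phi\rangle.\tag{17}$$

Any profile is a linear combination of one with integral 0 and one with integral $2\pi$. Applying (17) to these, divided by $R$, shows that $J[a_R]=O(1)$. The commutator of $J[a_R]$ and $J[u_R]$ is $-iR^{-1}J[(au'-ua')_R]$, and is therefore $O(1/R)$. Consequently $J[u_R]$ commutes with $W_s$ up to $O(1/R)$, with a constant that grows at most like a polynomial in $s$ times $e^{C|s|/\sqrt R}$.

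Let $\Pi_R$ be the spectral projection onto excitation energies at most $1/R$. Fix a power of two $b$, to be chosen at the end, and abbreviate $\Pi=\Pi_{bR}$ and $J=J[a_R]$. Call a real function $G(x)=\int e^{isx}d\hat G(s)$ admissible if $d\hat G$ is a point mass at zero plus a density bounded by $Ce^{-|s|}$. We claim that, for admissible $G$ and normalized $\phi=\Pi\phi$,

$$R\,\mathcal E(G(J)\phi)\le b^{-1}\|G(J)\Pi\|^2+\tfrac12B_+\|G'(J)\phi\|^2\int a'^2+o(1).\tag{18}$$

To see this, regard $\mathcal E$ as a sesquilinear form and put $q(x)=\mathcal E(W_{x+s-t}\phi,W_x\phi)$. By (16), for bounded $s$ and $t$,

$$q(t)+q(-s)-q(0)-q(t-s)=\int_0^t\!\!\int_0^sq''(\tau-\sigma)\,d\sigma\,d\tau=st\,\mathcal E''(W_s\phi,W_t\phi)+o(1/R).$$

Integrate against $\overline{d\hat G(s)}\,d\hat G(t)$, using (15) for dominated convergence. The result is

$$\mathcal E(G\phi)=\mathrm{Re}\,\langle G\phi,G\,[H-E(N,L)]\phi\rangle+\tfrac12\mathcal E''(G'\phi)+o(1/R).$$

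The first term is at most $\|G\Pi\|^2/(bR)$, and (12) and (16) bound the second. This proves (18).

We can now bound the tails of the current. Choose $\eta<\eta_1<\min(1,\eta_*)$. Set $Z=k_0^2/(2\pi\eta_1)$ and $\bar c=Z/\lambda_+$, so that $B_+/\bar c\le Z$. Let $A(\zeta,t)$ be a smooth family of profiles in $\zeta$, for $0\le t\le b$, with $\int A\,d\zeta=0$ and $A(\cdot,b)=0$. Put $J_t=J[A(\cdot,t)_R]$ and $f=1+\tanh$. We show that, for each fixed $y$,

$$\|\Pi f(\pm J_0-y)\Pi\|\le2e^{\Gamma-2y}+o(1),\qquad \Gamma=\frac2{\bar c}+Z\int_0^b\!\!\int|\nabla A|^2\,d\zeta\,dt.\tag{19}$$

It suffices to treat the plus sign. The function $g(x)=\operatorname{sech}(x-y)$ is admissible, and satisfies $|g'|\le g$ and $g(x)^2=f'(x-y)\le2f(x-y)$. For normalized $\phi=\Pi\phi$, Duhamel's formula gives, with $W_s=e^{isJ_t}$,

$$\frac d{dt}\langle\phi,f(J_t-y)\phi\rangle=\int d\widehat{g^2}(s)\int_0^1\langle\phi,W_{\tau s}\dot J_tW_{(1-\tau)s}\phi\rangle\,d\tau=\langle g\phi,\dot J_t\,g\phi\rangle+O(1/R).$$

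The last step uses the approximate commutation established after (17).

Apply (17) to $g\phi$ with $v=\bar c\,(\partial_tA)_R/R$, and then use (12) and (18). We obtain

$$|\langle g\phi,\dot J_tg\phi\rangle|\le\frac R{\bar c}\mathcal E(g\phi)+\frac Z2\|g\phi\|^2\!\int(\partial_tA)^2d\zeta+o(1)\le\Big[\frac1{b\bar c}+\frac Z2\int|\nabla A|^2d\zeta\Big]\|g\Pi\|^2+o(1).$$

Moreover, $\|g\Pi\|^2\le2\|\Pi f(J_t-y)\Pi\|$. At $t=b$ the latter norm equals $f(-y)\le2e^{-2y}$. Integrating backwards in $t$, taking the supremum over $\phi$ and applying Gronwall's inequality proves (19).

The third part of the proof concerns local density waves. A window of size $R$ is a real function $w$, supported within a distance $R$ of its center, with $|w'|\le1/R$. Put $\psi_w=\sum_jw(z_j)e^{ikz_j}$ and

$$M(R)=\frac1R\sup\|\psi_w\Pi_R\|,\qquad \tilde M(R)=\frac1R\sup\frac{\|\psi_w\phi\|}{\|\phi\|_R}.$$

The suprema run over windows of size $R$, over $|k|\ge k_0$ and, in $\tilde M$, over states. Both quantities are bounded, by (10).

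Let $bR\le L/8$. Take windows $w$ and $\tilde w$ of size $R$, centered at $z_0$ and $z_0+nR$, where $n$ is an integer with $8\le n\le2b$. Choose a smooth function $h(r)$ that is constant for $r\le2$ and vanishes for $r\ge n/2$, with $|h'|\le1/r$ and $h(0)\ge\max(0,\ln n-C)$. Define

$$A(\zeta,t)=\frac{\eta_1}k\Big[h\big(\sqrt{\zeta^2+t^2}\big)-h\big(\sqrt{(\zeta-n)^2+t^2}\big)\Big],\qquad \Delta=2\eta_1h(0).$$

The two terms are supported on disjoint half-discs. Each contributes at most $\pi(\eta_1/k)^2\ln n$ to the integral in (19). Thus

$$\Gamma\le\eta_1\ln n+C,\qquad \Delta\ge2\eta_1\ln n-C,\qquad \int[\partial_\zeta A(\zeta,0)]^2d\zeta\le C.\tag{20}$$

From here on $C$ is independent of $b$, whereas $C_b$ and the $o(1)$ terms may depend on it.

For $|s|\le R/C_b$, the flow generated by $J_0$ translates the two windows rigidly in opposite directions. The operator $\Theta=\psi_w^\dagger\psi_{\tilde w}$ therefore satisfies the pointwise bound

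$$|W_s\Theta W_{-s}-e^{-is\Delta}\Theta|\le C_b|s|R^{-1}\mathcal N[1_I]^2.$$

For larger $|s|$ this bound is trivial, because the flow preserves $I$. Since $\mathcal N[1_I]^2=O(R^2)$ by (10), every admissible $G$ obeys

$$G(J_0)\Theta=\Theta\,G(J_0-\Delta)+O(R).\tag{21}$$

As a bounded substitute for the exponential we use

$$F(x)=\frac{1+e^\Delta\operatorname{sech}(x-\Delta)}{1+e^\Delta\operatorname{sech}(x+\Delta)}.$$

It is admissible, because $F-1$ is analytic and exponentially decaying in $|\mathrm{Im}\,x|<\pi/2$. It also satisfies $F(-x)=1/F(x)$ and $|F'|\le2F$. Put $F_\pm=F(\pm J_0-\Delta/2)$ and apply (21) with $G(x)=F(x+\Delta/2)$. For normalized $\phi=\Pi\phi$ we find

$$|\langle\phi,\Theta\phi\rangle|\le|\langle\psi_wF_-\phi,\psi_{\tilde w}F_+\phi\rangle|+C_bR\le R^2\tilde M(R)^2\|F_-\phi\|_R\|F_+\phi\|_R+C_bR.$$

For $|x|\le\Delta$ one has $F(x)\le2e^x\le2e^\Delta\operatorname{sech}(x-\Delta)$. For other $x$, $F$ is bounded by its numerator. Hence

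$$F(x-\Delta/2)^2\le16e^{2\Delta}f(x-3\Delta/2)+2f(x-\Delta/2)+2f(-x-\Delta/2).$$

Equation (19) gives $\|F_\pm\Pi\|^2\le40e^{\Gamma-\Delta}+o(1)$. By (18) and (20), $\|F_\pm\phi\|_R^2\le Cn^{-\eta_1}+o(1)$. For $R$ larger than some $R_b$, we conclude that

$$|\langle\psi_w\phi,\psi_{\tilde w}\phi\rangle|\le C(1+n)^{-\eta_1}R^2\tilde M(R)^2+C_bR.\tag{22}$$

For $0\le n<8$ this bound holds by the Schwarz inequality.

A piecewise linear partition of unity splits a window of size $bR$ into $2b+1$ terms, each of which is twice a window of size $R$. Summing (22) over pairs of terms, and using $\eta_1<1$, gives

$$M(bR)^2\le Cb^{-\eta_1}\tilde M(R)^2+C_b/R.\tag{23}$$

To close the recursion, let $R$ be a power of two. Decompose an arbitrary state with the projections $\Pi_R$, $\Pi_{R/2^j}-\Pi_{R/2^{j-1}}$ for $1\le j\le\log_2R$, and $1-\Pi_1$. The $j$th piece has norm at most $2^{(1-j)/2}\|\phi\|_R$. We estimate it by splitting the window into windows of size $R/2^j$. The last piece has $\|\cdot\|_1$-norm at most $(2/R)^{1/2}\|\phi\|_R$, and is handled by (10). Therefore

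$$\tilde M(R)\le C\sum_{j=0}^{\log_2R}2^{-j/2}M(R/2^j)+CR^{-1/2}.\tag{24}$$

Suppose that $M(R')\le\Lambda R'^{-\eta/2}$ at all dyadic scales $R'\le R$, with $\Lambda\ge1$. Since $\eta<1$, the sum in (24) is geometric and gives $\tilde M(R)\le C\Lambda R^{-\eta/2}$. Then (23) yields

$$M(bR)^2\le\big(Cb^{\eta-\eta_1}\Lambda^2+C_bb^\eta\big)(bR)^{-\eta}.$$

Choose $b$ so that $Cb^{\eta-\eta_1}\le1/2$. Then choose $\Lambda^2\ge2C_bb^\eta$, large enough to cover the scales up to $bR_b$. Induction proves

$$\tilde M(R)\le C'R^{-\eta/2}\qquad\text{for all dyadic }1\le R\le L/8,\tag{25}$$

with $C'$ independent of $L$.

Finally, $\rho_k$ is a sum of $\lceil L/R\rceil$ operators $2\psi_w$. Hence $\|\rho_k\phi\|\le4C'LR^{-\eta/2}\|\phi\|_R$. If $\mathcal E(\phi)\le1$, taking $R$ comparable to $\min[L,1/\mathcal E(\phi)]$ gives (5). Otherwise (5) is trivial. This completes the proof.

The constant in (4) cannot be increased, as the Sutherland model [19] shows. Take $V=\gamma(\gamma-1)/z^2$ in strict 1D with $\gamma>2$, which satisfies (2). The ground state is $\prod_{i<j}|x_i-x_j|^\gamma$ with $x_j=e^{2\pi iz_j/L}$, and $e=\pi^2\gamma^2\lambda^2/6$. Since $\mathcal B=6H$, the function $\mathcal P$ is smooth and $c_\infty=c=\pi\gamma\lambda$. At the first peak, $\eta_*=2K$ with $K=1/\gamma$.

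At $k=2\pi N/L$, $\rho_k$ is the power sum $\sum_jx_j^N$. Expand it in Jack polynomials of parameter $K$. These are orthogonal both in the ground-state measure and in the Jack scalar product [20]. One of them is $x_1\cdots x_N$, which has modulus one. Its Jack scalar product with the power sum is $\pm K$, and its squared Jack norm is $K(K+1)\cdots(K+N-1)/N!$. Keeping only this term of the expansion gives

$$S(2\pi N/L)\ge\frac1N\Big[\frac{K\,N!}{K(K+1)\cdots(K+N-1)}\Big]^2\ge\text{const}\times N^{1-2K}.\tag{26}$$

This is the known exponent of the model [10]. Every value of $\eta_*$ in $(0,1)$ is thus attained within the class (2).

For hydrogen, the exponent (6) requires only one static ground-state average, $\langle\mathcal B\rangle$. In a pure phase of the 1D Lennard-Jones model, the virial theorem reduces it to thermodynamic data:

$$mc_\infty^2=19\,p/\lambda-72\,e+40\,e_{\rm kin},$$

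where $e_{\rm kin}$ is the kinetic energy per particle.

In general $c\le c_\infty$, because a stretched ground state is a trial state, and so $K_\infty\le K$. Rough finite differences of the 1D energies tabulated in Ref. [3] give $mc^2\approx8\times10^3$ kelvin near $\lambda=0.312$ Å⁻¹, or $2K\approx0.1$. A peak growing roughly as $N^{0.9}$ is hard to distinguish from a true Bragg peak in a small sample, which is consistent with the solid-like structure seen there.

In conclusion, hydrogen on a line or in a smooth nanotube does not crystallize at zero temperature, whatever the density. Its Bragg intensity per particle vanishes at least as fast as an explicit power of $N$. Because (25) is uniform in $L$, order is not recovered by taking the infinite tube first. Any state with a finite crystalline order parameter has a total excitation energy bounded away from zero. The change reported in Ref. [3] near $0.31$ Å⁻¹ is therefore not a transition to a solid. Our bound is one-sided, and it does not exclude transitions between noncrystalline phases. Whether $c_\infty$ can be replaced by $c$ for the Silvera–Goldman potential, with a matching lower bound, remains open.

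---

[1] A. C. Dillon *et al.*, Nature **386**, 377 (1997).

[2] W. Teizer, R. B. Hallock, E. Dujardin, and T. W. Ebbesen, Phys. Rev. Lett. **82**, 5305 (1999).

[3] M. C. Gordillo, J. Boronat, and J. Casulleras, Phys. Rev. Lett. **85**, 2348 (2000); arXiv:cond-mat/0004192.

[4] M. Boninsegni, Phys. Rev. Lett. **111**, 235303 (2013).

[5] T. Omiyinka and M. Boninsegni, Phys. Rev. B **93**, 104501 (2016).

[6] M. Rossi and F. Ancilotto, Phys. Rev. B **94**, 100502(R) (2016); A. Del Maestro and M. Boninsegni, arXiv:1611.03838.

[7] G. Ferré, M. C. Gordillo, and J. Boronat, arXiv:1702.02335.

[8] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).

[9] G. Benfatto, P. Falco, and V. Mastropietro, Commun. Math. Phys. **330**, 153 (2014).

[10] Z. N. C. Ha, Phys. Rev. Lett. **73**, 1574 (1994); T. Assiotis, arXiv:2610.13484, and references therein.

[11] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

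[12] T. Momoi, J. Stat. Phys. **85**, 193 (1996).

[13] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Chap. 3; Commun. Math. Phys. **18**, 127 (1970).

[14] I. F. Silvera and V. V. Goldman, J. Chem. Phys. **69**, 4209 (1978).

[15] R. D. Puff, Phys. Rev. **137**, A406 (1965).

[16] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[17] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, Providence, 2001), Chap. 5.

[18] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[19] B. Sutherland, Phys. Rev. A **4**, 2019 (1971).

[20] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Sec. VI.10.
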